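# Private Computation with Colluding Servers and Multiple Functions

Claude

*Autonomous unpublished manuscript*

## Abstract

A user wants $P$ linear combinations of $K$ independent datasets that are replicated at $N$ servers, and must hide the choice of combinations from colluding sets of servers. Sun and Jafar found the capacity for one function and no collusion. We determine the capacity for one function under every collusion pattern and over every finite field. When any $T$ servers may collude, it is $(1+T/N+\cdots+(T/N)^{K-1})^{-1}$. For $P$ functions we achieve the rate $P/(P+\rho+\cdots+\rho^{K-P})$, where $\rho=P/(N/T+P-1)$. When all demands are allowed, this rate is optimal among linear schemes up to a term that vanishes with the field size. We also show that for several functions, computation can be strictly more expensive than retrieval, even with non-linear schemes. Finally, in the original setting we reduce the message length for $M$ candidate functions from $N^M$ to $N^{K-1}$, which is optimal for linear schemes over large fields.

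## 1 Introduction

In private computation (PC), a user downloads a function of $K$ datasets from $N$ servers without revealing which function it is. Private information retrieval (PIR) is the case in which the function is one of the datasets. Sun and Jafar [1] proved that the capacity for one of $M$ linear combinations and non-colluding servers is $(1+1/N+\cdots+1/N^{K-1})^{-1}$. This equals the PIR capacity [2]. They listed colluding servers among the open generalizations.

Our main result settles that problem: for one linear function, PC and PIR have the same capacity under every collusion pattern. It is the case $P=1$ of a scheme for $P$ simultaneous functions, which we match with a converse for linear schemes over large fields. We also show that the equality of PC and PIR capacities does not extend to several functions.

The scheme starts from the signed sums of [1]. These sums are the coordinates of a wedge product (the classical Koszul differential), so they have the same form in every basis of the space of functions. The user can therefore design the queries in a basis adapted to the demand and transmit them in the standard basis. The $M$ candidates never need to be listed, and privacy reduces to a linear independence condition.

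The closest earlier results are the following.

* **Collusion.** The PIR capacity was found in [3] for $T$ colluding servers and in [4] for arbitrary patterns. For computation, Karpuk [5] achieved $1-T/N$, which is the limit of the PIR capacity as $K\to\infty$. The known capacity results for finite $K$ that we are aware of [1, 6, 7] assume no collusion.
* **Several functions.** Gholami et al. [8] introduced this problem for non-colluding servers and determined its capacity within a factor of 2. The corresponding retrieval problem is due to Banawan and Ulukus [9]. Our rate strictly exceeds that of the scheme proposed in [8] whenever $2\le P<K<M$ (Remark 1).
* **Message length.** The scheme of [1] uses $N^M$ symbols per dataset. For PIR, the length was reduced to $N^{K-1}$ in [10] and to $N-1$ in [11].

We borrow several tools. These are the query tree of [1, 10], the random precoding and MDS-coded interference of [3], the weighting of servers in [4], and the demand-independent compression of answers in [1, 12].

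*Notation:* $[a:b]=\{a,\ldots,b\}$, and $A_{\mathcal T}=(A_n)_{n\in\mathcal T}$. Standard unit vectors are denoted by $f$ with a subscript. For $k\in I$, we put $\epsilon(k,I)=(-1)^{|\{i\in I:\,i<k\}|}$. Entropies are in $q$-ary units.

## 2 Problem Statement and Definitions

The datasets are the rows of a uniformly random matrix $W\in\mathbb F_q^{K\times L}$, stored at each of $N\ge2$ servers. A row vector $v\in\mathbb F_q^{1\times K}$ specifies the function $vW$. A *demand* is a $P$-dimensional subspace $S$ of such vectors, where $1\le P<K$. The user wants $W_S=(vW)_{v\in S}$. The demand belongs to a public list, which we call *full* if it contains all $P$-dimensional subspaces.

The user draws queries $Q^{[S]}=(Q_1^{[S]},\ldots,Q_N^{[S]})$ independently of $W$. Server $n$ returns $A_n^{[S]}$, which is a function of its query and $W$, and whose length is determined by its query. We write $A^{[S]}$ for all the answers. A scheme is *linear* if every answer is $\mathbb F_q$-linear in $W$ for each fixed query.

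A *collusion pattern* $\mathcal C$ is a family of subsets of $[1:N]$ whose union is $[1:N]$. We require the following.

* **[Privacy]** For every $\mathcal T\in\mathcal C$, the distribution of $Q_{\mathcal T}^{[S]}$ does not depend on $S$.
* **[Correctness]** The user recovers $W_S$ from the queries and answers. The largest error probability over all demands, $P_e$, tends to $0$ as $L\to\infty$.

The answers depend on the user's randomness only through the queries, so it makes no difference whether the decoder also uses that randomness.

Let $D$ be the expected number of downloaded symbols. By privacy it does not depend on $S$. The rate is $PL/D$. The capacity $C$ is the supremum of achievable rates, and $C_{\rm lin}$ is the supremum over linear schemes. The model of [1] has $P=1$ and singleton colluding sets.

As in [4], the pattern enters through the linear program
$$
s=\max\Big\{\sum_n y_n:\ y\ge0,\ \sum_{n\in\mathcal T}y_n\le1\ \ \forall\mathcal T\in\mathcal C\Big\}
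=\min\Big\{\sum_{\mathcal T\in\mathcal C}\lambda_{\mathcal T}:\ \lambda\ge0,\ \sum_{\mathcal T\ni n}\lambda_{\mathcal T}\ge1\ \ \forall n\Big\}. \tag{1}
$$
If any $T$ servers may collude, then $s=N/T$. Throughout,
$$
c=K-P,\qquad \rho=\frac{P}{s+P-1},\qquad \sigma=\rho+\rho^2+\cdots+\rho^{c}.
$$

## 3 Capacity of Private Computation with Collusion

**Theorem 1.** *Let $P=1$, and let the list contain $K$ linearly independent functions. For every finite field and every collusion pattern,*
$$
C=\left(1+\frac1s+\cdots+\frac1{s^{K-1}}\right)^{-1}.
$$

The main theorem of [1] is the case of no collusion, where $s=N$. The achievability in Theorem 1 is a special case of the next result.

**Theorem 2.** *For every $P$, every finite field, every collusion pattern and every list, a linear scheme achieves the rate $P/(P+\sigma)$ with zero error. For the full list and $q\ge s$,*
$$
\frac{P}{P+\sigma}\ \le\ C_{\rm lin}\ \le\ \frac{P}{P+(1-s/q)\,\sigma}.
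$$
*In particular, $C_{\rm lin}\to P/(P+\sigma)$ as $q\to\infty$.*

Without collusion, the capacity of retrieving $P\ge K/2$ of the datasets is $\big(1+\frac{K-P}{PN}\big)^{-1}$ [9]. The next theorem shows that computation can be strictly harder. It applies to all schemes and all fields.

**Theorem 3.** *Suppose that there is no collusion, the list is full, and $2K/3\le P<K$. Then*
$$
C\le\left(1+\frac{K-P}{PN}\cdot\frac{2N+8}{2N+7}\right)^{-1}.
$$

For example, when $(N,K,P)=(2,3,2)$ we obtain $3/4\le C\le11/14$, while the retrieval capacity is $4/5$.

**Theorem 4.** *Let $P=1$, with no collusion. For every field and every list, a zero-error linear scheme achieves the rate $(1+1/N+\cdots+1/N^{K-1})^{-1}$ with $L=N^{K-1}$. If the list is full and $q\ge2KN^{2K}$, then no zero-error linear scheme achieves this rate with a smaller $L$.*

**Remark 1.** Consider $M$ candidate functions and no collusion, and put $\gamma=(N-1)/P$. The rate in [8, Theorem 3] can be written as $P/(P+\bar\phi)$. Here $\bar\phi$ is the average of
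$$
\phi_i=\sum_{k=1}^{c}\binom{M-P-k}{i-1}\Big/\binom{M-P}{i-1},\qquad i\in[1:M-P+1],
$$
with weights proportional to $\alpha_i\binom{M-P}{i-1}$. The $\alpha_i$ are positive in this range, vanish beyond it, and satisfy $(N-1)\alpha_i=\sum_{m=1}^P\binom Pm\alpha_{i+m}$ for $i\le M-P$.

With $\gamma^i$ in place of $\alpha_i$, the average is $\sigma$, by the binomial theorem. When $2\le P<K<M$, both $\phi_i$ and $\alpha_i/\gamma^i$ are non-increasing and non-constant. Chebyshev's sum inequality then gives $\bar\phi>\sigma$, so our rate is strictly larger. For the running example of [8], it is $3/4$ instead of $17/23$. For very short lists, applying [9] directly to the $M$ functions can do better than either scheme.

## 4 The Achievable Scheme

We may work over a finite extension $\mathbb F$ of $\mathbb F_q$, by identifying groups of dataset symbols with elements of $\mathbb F$ in an $\mathbb F_q$-linear way. This identification commutes with the demanded functions and preserves the rate. In this section, $L$ counts symbols of $\mathbb F$.

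For each demand $S$, fix a basis $v_1,\ldots,v_K$ of $\mathbb F_q^{1\times K}$ whose first $P$ vectors span $S$. We call it the *user's basis*.

### 4.1 Blocks

Let $V=\mathbb F^{1\times K}$, and let $G$ be an alternating multilinear map on $V$. Given a basis, write $G(I)$ for the value of $G$ on the basis vectors indexed by $I$, taken in increasing order. We use two standard facts:

* The values $G(I)$ may be prescribed arbitrarily, and they determine $G$.
* The values in two bases are related by an invertible matrix that depends only on the two bases and the number of arguments.

A *block of order $m\in[1:K]$* is an alternating multilinear map $G:V^{m-1}\to\mathbb F^{L\times1}$. For $m=1$ it is a single vector.

The user privately draws one uniformly random invertible matrix $\Pi\in\mathbb F^{L\times L}$. To send a block $G$, the user transmits the values of $\Pi G$ **in the standard basis**. The server forms
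$$
B(w_1,\ldots,w_m)=\sum_{k=1}^m(-1)^{k-1}\,w_kW\,\Pi G(w_1,\ldots,w_{k-1},w_{k+1},\ldots,w_m).
$$
This form is alternating: if $w_i=w_{i+1}$, then terms $i$ and $i+1$ cancel and all other terms vanish. Hence its $\binom Km$ values in the standard basis determine its values in the user's basis, which are
$$
B(I)=\sum_{k\in I}\epsilon(k,I)\,v_kW\Pi\,G(I\setminus\{k\}),\qquad |I|=m. \tag{2}
$$

In each of our schemes, the number and the orders of the blocks sent to a server do not depend on $S$. We show in Section 6 that the following condition then guarantees privacy.

> **(I)** For each colluding set, the vectors $G(I)$ in the user's basis, taken over all $I$ and all blocks sent to that set, are linearly independent.

### 4.2 Example A

Let $K=2$, $P=1$, $N=3$ and $L=9$, and suppose that any two servers may collude. Put $\alpha=v_1W\Pi$, which is desired, and $\beta=v_2W\Pi$. Each server receives two blocks of order 1 and one block of order 2.

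| | Server 1 | Server 2 | Server 3 |
|---|---|---|---|
| Blocks of order 1 | $f_1,\ f_2$ | $f_3,\ f_4$ | $f_5,\ f_6$ |
| $G(\{2\}),\ G(\{1\})$ | $f_7,\ f_3+f_5$ | $f_8,\ f_1+f_6$ | $f_9,\ f_2+f_4$ |
| Answers of order 1 | $\alpha_1,\beta_1,\alpha_2,\beta_2$ | $\alpha_3,\beta_3,\alpha_4,\beta_4$ | $\alpha_5,\beta_5,\alpha_6,\beta_6$ |
| Answer of order 2 | $\alpha_7-\beta_3-\beta_5$ | $\alpha_8-\beta_1-\beta_6$ | $\alpha_9-\beta_2-\beta_4$ |

The eight vectors of any two servers are independent, so (I) holds. The user recovers all of $\alpha$, and hence $v_1W$, from 15 symbols. The rate is $3/5$ over every field. By comparison, [5] gives $1/3$, and downloading both datasets gives $1/2$.

### 4.3 One Function and No Collusion

Here $\mathbb F=\mathbb F_q$. Consider the words $\omega=(n_1,\ldots,n_m)$ over $[1:N]$ with $m\in[1:K]$, $n_1=1$ and $n_{i+1}\ne n_i$. Let $\omega^-$ be $\omega$ without its last letter. Index the unit vectors by pairs $(\omega,J)$, where $J\subseteq[2:K]$ and $|J|=m-1$. Their number is
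$$
L=\sum_{m=1}^K(N-1)^{m-1}\binom{K-1}{m-1}=N^{K-1}.
$$
For each word $\omega$, server $n_m$ receives the block of order $m$ defined by
$$
G_\omega(J)=f_{\omega,J}\quad(|J|=m-1),\qquad G_\omega(\{1\}\cup J)=f_{\omega^-,J}\quad(|J|=m-2),
$$
where $J\subseteq[2:K]$. It returns all the values of the corresponding form $B_\omega$.

The words sent to server $n$ end in $n$. Their truncations are distinct and do not end in $n$. So the vectors sent to one server are distinct unit vectors, and (I) holds.

By (2),
$$
B_\omega(\{1\}\cup J)=v_1W\Pi f_{\omega,J}-B_{\omega^-}(J),
$$
where the last term is absent for $m=1$. Thus every coordinate of $v_1W\Pi$ is recovered. The download is $\sum_m(N-1)^{m-1}\binom Km=(N^K-1)/(N-1)$, which gives the achievability in Theorem 4.

### 4.4 Arbitrary $K,P,N,T$

Suppose that any $T<N$ servers may collude. Put $\gamma=(N-T)/(PT)$, so that $\rho=1/(1+\gamma)$. Define the integers
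$$
a_m=NP\,(PT)^{K+1-m}(N-T)^m,\qquad m\in[0:K+1].
$$
They satisfy $a_{m+1}=\gamma a_m$. For $j\in[0:c+1]$, let
$$
\mathcal E_j=\{(I,\ell):\ I\subseteq[1:P],\ \ell\in[1:a_{|I|+j}]\},\qquad e_j=|\mathcal E_j|=a_j(1+\gamma)^P .
$$
For $j\in[0:c]$, let $u_j=Te_{j+1}$. Then
$$
Pu_j=(N-T)e_j,\qquad\text{and}\qquad Pu_j+u_{j-1}=Ne_j\quad\text{for } j\ge1. \tag{3}
$$

Divide the coordinates into segments, one of length $u_{|J|}$ for each $J\subseteq[P+1:K]$. Thus
$$
L=\sum_{j=0}^c\binom cj u_j=u_0(1+\gamma)^c .
$$
Let $\iota_J$ be the $L\times u_{|J|}$ matrix that includes segment $J$ into $\mathbb F^{L\times 1}$. For the rest of this subsection, $I\subseteq[1:P]$ and $J\subseteq[P+1:K]$.

**Queries.** For $j\in[0:c]$, let $\Gamma_j$ be a $u_j\times Ne_{j+1}$ matrix, to be chosen below. Its columns are denoted by $g_j(n,I,\ell)$, where $n\in[1:N]$ and $(I,\ell)\in\mathcal E_{j+1}$.

Server $n$ receives $a_m$ blocks of each order $m\in[1:K]$. Its $\ell$-th block of order $m$ is
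$$
G(I\cup J)=\iota_J\,g_{|J|}(n,I,\ell),\qquad |I|+|J|=m-1. \tag{4}
$$

**Values of the forms.** Let $X_{k,J}=v_kW\Pi\iota_J$, and define
$$
X_J=(X_{1,J},\ldots,X_{P,J}),\qquad Z_J=\sum_{k\in J}\epsilon(k,J)\,X_{k,J\setminus\{k\}} .
$$
The vectors $X_J$ together determine $W_S$. The vectors $Z_J$ are interference.

Fix $J$ with $|J|=j$. By (2) and (4), the $\ell$-th block of order $|I|+j$ at server $n$ gives
$$
B(I\cup J)=\sum_{k\in I}\epsilon(k,I)\,X_{k,J}\,g_j(n,I\setminus\{k\},\ell)+(-1)^{|I|}Z_J\,g_{j-1}(n,I,\ell).
$$
The second term is absent when $j=0$, and we define the value to be zero when $I=J=\emptyset$. Collect these values, for all $n$ and all $(I,\ell)\in\mathcal E_j$, into a row vector $B_J$. Then
$$
B_\emptyset=X_\emptyset\Psi_0,\qquad B_J=(X_J,Z_J)\begin{bmatrix}\Psi_j\\ \widetilde\Gamma_{j-1}\end{bmatrix}\quad(j\ge1). \tag{5}
$$
Here $\widetilde\Gamma_{j-1}$ is $\Gamma_{j-1}$ with column $(n,I,\ell)$ multiplied by $(-1)^{|I|}$. The matrix $\Psi_j$ has size $Pu_j\times Ne_j$, and its column $(n,I,\ell)$ is
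$$
\sum_{k\in I}\epsilon(k,I)\,f_k\otimes g_j(n,I\setminus\{k\},\ell).
$$
By (3), the stacked matrix in (5) is square.

**Lemma 1.** *For each $j\in[0:c]$, there is a choice of $\Gamma_j$ over the algebraic closure $\overline{\mathbb F}_q$ for which $\Psi_j$ has an invertible $Pu_j\times Pu_j$ submatrix with $Pu_j/N$ columns from each server.*

*Proof:* Split $\overline{\mathbb F}_q^{\,u_j}$ into $N$ summands of dimension $u_j/N$, and place the vectors of server $n$ in the $n$-th summand. It suffices to make the columns of one server span $\overline{\mathbb F}_q^{\,P}\otimes\overline{\mathbb F}_q^{\,u_j/N}$. We drop $n$ and $j$ from the notation for $g$.

Fix $i\in[1:P]$. Partition $[1:a_{i+j}]$ into groups of size $P$, and label the members of one group by $p\in[1:P]$. The columns $(I,p)$ with $|I|=i$ involve only the vectors $g(I',p)$ with $|I'|=i-1$, and no other columns involve these vectors. Give the group an auxiliary space with basis $\{b_I:|I|=i\}$. With indeterminates $t_{p,I'}$, set
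$$
g(I',p)=\begin{cases}t_{p,I'}\,b_{I'\cup\{p\}},&p\notin I',\\ 0,&p\in I'.\end{cases}
$$
The $P\binom Pi$ columns of the group then form a square matrix, with two kinds of columns.

* If $p\in I$, column $(I,p)$ equals $\pm t_{p,I\setminus\{p\}}\,f_p\otimes b_I$.
* If $p\notin I$, put $F=I\cup\{p\}$. Column $(I,p)$ equals $\sum_{k\in F\setminus\{p\}}\pm t_{p,F\setminus\{k,p\}}\,f_k\otimes b_{F\setminus\{k\}}$.

The matrix is therefore block diagonal. It has non-zero $1\times1$ blocks, and one $(i+1)\times(i+1)$ block for each set $F$ of size $i+1$. Each of the latter has a zero diagonal and distinct indeterminates, up to sign, elsewhere. Its determinant is a non-zero polynomial, because $i+1\ge2$ objects admit a derangement. So we can specialize the indeterminates to make the matrix invertible.

Let $U$ be the direct sum of the auxiliary spaces of all groups, over all $i$. The columns span $\overline{\mathbb F}_q^{\,P}\otimes U$, and
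$$
\dim U=\sum_{i=1}^P\frac{a_{i+j}}P\binom Pi=\frac{e_j-a_j}{P}\ \ge\ \frac{(N-T)e_j}{NP}=\frac{u_j}N .
$$
The inequality holds because $e_j/a_j=(1+\gamma)^P\ge1+P\gamma=N/T$. To finish, apply a linear surjection $U\to\overline{\mathbb F}_q^{\,u_j/N}$ to all the vectors $g$, and set the unused vectors to zero. ∎

**Lemma 2.** *The matrices $\Gamma_0,\ldots,\Gamma_c$ can be chosen over $\overline{\mathbb F}_q$ so that all of the following hold.*

1. *In each $\Gamma_j$, the columns of any $T$ servers form an invertible matrix.*
2. *The stacked matrix in (5) is invertible for every $j\in[1:c]$.*
3. *$\Psi_0$ has an invertible $Pu_0\times Pu_0$ submatrix with $Pu_0/N$ columns from each server.*

*Proof:* Each requirement asks that a determinant be non-zero. We check that each determinant is a non-zero polynomial in the entries of the $\Gamma_j$.

For item 1, the matrix is square and its entries are distinct variables. For item 3, use the columns given by Lemma 1. For item 2, Lemma 1 gives a $\Gamma_j$ for which $\Psi_j$ has full row rank. Since $\Psi_j$ does not involve $\Gamma_{j-1}$, we can then choose $\Gamma_{j-1}$ to complete it to an invertible matrix.

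The product of these finitely many non-zero polynomials is non-zero at some point over the infinite field $\overline{\mathbb F}_q$. ∎

By (4), the vectors that $T$ servers receive in segment $J$ are distinct columns of $\Gamma_{|J|}$ belonging to those servers. The segments are disjoint, so item 1 implies (I).

**Answers.** Let $\xi$ be the row vector of all $X_J$ and all $Z_J$ with $J\neq\emptyset$. Its length is
$$
PL+\sum_{j=1}^c\binom cj u_{j-1}=PL+\frac{u_0}{\gamma}\big((1+\gamma)^c-1\big)=(P+\sigma)L .
$$
By (3), this length also equals $Nd$, where $d=Pu_0/N+\sum_{j=1}^c\binom cj e_j$.

Let $\mathbf b_n$ be the row vector of all values of the forms of server $n$ in the standard basis. By (5) and a change of basis, $\mathbf b_n=\xi\,\Theta_{S,n}$, where $\Theta_{S,n}$ depends on $S$ but not on $\Pi$ or $W$. Server $n$ returns the $d$ symbols $\mathbf b_n\Lambda_n$, where $\Lambda_n$ is a public matrix that is the same for all demands. The user can solve for $\xi$ provided that
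$$
\det\,[\,\Theta_{S,1}\Lambda_1,\ \ldots,\ \Theta_{S,N}\Lambda_N\,]\ne0. \tag{6}
$$

For each fixed $S$, the determinant in (6) is a non-zero polynomial in the entries of the $\Lambda_n$. To see this, let $\Lambda_n$ convert to the user's basis and then select the following $d$ values of server $n$: all its entries of $B_J$ for $J\ne\emptyset$, and the $Pu_0/N$ entries of $B_\emptyset$ given by item 3. Up to reordering, the matrix in (6) is then block diagonal, and its blocks are invertible by items 2 and 3.

There are finitely many demands, so one choice of $\Lambda_1,\ldots,\Lambda_N$ over $\overline{\mathbb F}_q$ satisfies (6) for all of them. Let $\mathbb F$ be the finite field generated over $\mathbb F_q$ by the entries of all $\Gamma_j$ and $\Lambda_n$. The user recovers $W_S$ without error from $Nd=(P+\sigma)L$ symbols, so the rate is $P/(P+\sigma)$.

### 4.5 Arbitrary Collusion Patterns

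If $s=1$, then $\sigma=K-P$, and it suffices to download all the datasets.

Otherwise, write an optimal rational solution of (1) as $y_n=t_n/T$, with integers $t_n$ and $T$. Let server $n$ play the role of $t_n$ virtual servers. There are $sT>T$ virtual servers in all, and each colluding set controls at most $T$ of them. Applying Section 4.4 to the virtual servers gives the rate $P/(P+\sigma)$.

Together with Section 6, this proves the achievability in Theorem 2. For $P=1$ we have $\rho=1/s$, which gives the achievability in Theorem 1.

## 5 Proof of Optimality

Fix an optimal $\lambda$ in (1). We use three standard facts.

First, the queries are independent of $W$. By privacy, for any function $F$ of $W$, any $\mathcal T\in\mathcal C$ and any demands $S,S'$,
$$
H(A^{[S]}_{\mathcal T}\mid F,Q^{[S]})=H(A^{[S']}_{\mathcal T}\mid F,Q^{[S']}). \tag{7}
$$
Second, by Fano's inequality,
$$
D\ge H(A^{[S]}\mid Q^{[S]})\ge PL+H(A^{[S]}\mid W_S,Q^{[S]})-o(L). \tag{8}
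$$
Third, the fractional form of Shearer's inequality [13] states that for any discrete random variables $A_1,\ldots,A_N$,
$$
H(A_1,\ldots,A_N)\le\sum_{\mathcal T\in\mathcal C}\lambda_{\mathcal T}H(A_{\mathcal T}). \tag{9}
$$
It also holds with a common conditioning.

### 5.1 One Function

This is the PIR converse of [4], which we recall to cover vanishing error. Let $F_1,\ldots,F_K$ be independent functions in the list, and put $\eta_k=H(A^{[k]}\mid F_{[1:k-1]},Q^{[k]})$. For $k<K$, correctness, (7) and (9) give
$$
\eta_k\ge L+H(A^{[k]}\mid F_{[1:k]},Q^{[k]})-o(L)\ge L+\frac1s\sum_{\mathcal T}\lambda_{\mathcal T}H(A^{[k+1]}_{\mathcal T}\mid F_{[1:k]},Q^{[k+1]})-o(L)\ge L+\frac{\eta_{k+1}}s-o(L).
$$
Since $D\ge\eta_1$ and $\eta_K\ge L-o(L)$, the converse of Theorem 1 follows. ∎

### 5.2 Several Functions: Linear Schemes

For linear maps $\Phi_0,\Phi_1$ from $\mathbb F_q^L$ to a common space, define
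$$
\delta(\Phi_0,\Phi_1)=\dim\big(\operatorname{im}\Phi_0+\Phi_1(\ker\Phi_0)\big)-\operatorname{rank}\Phi_0 .
$$
The next lemma is an averaged form of a classical observation on spaces of matrices of bounded rank [14].

**Lemma 3.** $\sum_{t\in\mathbb F_q}\delta(\Phi_0+t\Phi_1,\Phi_1)\le L$.

*Proof:* Let $r$ be the rank of $\Phi(z)=\Phi_0+z\Phi_1$ over $\mathbb F_q(z)$. Put $r_t=\operatorname{rank}\Phi(t)$ and $\delta_t=\delta(\Phi(t),\Phi_1)$.

Choose $r_t$ vectors $y$ whose images under $\Phi(t)$ are independent. Choose $\delta_t$ vectors $y'\in\ker\Phi(t)$ whose images under $\Phi_1$ are independent modulo $\operatorname{im}\Phi(t)$. The polynomial vectors $\Phi(z)y$ and $\Phi(z)y'/(z-t)=\Phi_1y'$ are independent at $z=t$, and hence independent over $\mathbb F_q(z)$. Therefore $\delta_t\le r-r_t$.

Take a non-zero $r\times r$ minor of $\Phi(z)$. Its submatrix has rank at most $r_t$ at $z=t$, so the minor is divisible by $(z-t)^{r-r_t}$. Its degree is at most $r\le L$. Hence $\sum_t(r-r_t)\le L$. ∎

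Consider a linear scheme for the full list. Draw a uniformly random basis $h_1,\ldots,h_K$ of $\mathbb F_q^{K\times1}$, and run the scheme with the demand
$$
S=\{v:\ vh_1=\cdots=vh_c=0\}.
$$
By privacy, each $Q_{\mathcal T}$ is independent of this basis. For given queries, regard $A$ and $A_{\mathcal T}$ as linear maps on $\mathbb F_q^{K\times L}$. For $j\in[0:c]$, put
$$
\mathcal H_j=h_1\mathbb F_q^{1\times L}+\cdots+h_j\mathbb F_q^{1\times L},\qquad x_j=\dim A(\mathcal H_j).
$$
Note that $x_0=0$ and $\mathcal H_c=\{W:W_S=0\}$.

Call a realization of the basis and the queries *good* if $\ker A\subseteq\mathcal H_c$. For any other realization, $W_S$ is uniform over at least two values given the answers. So a realization is good with probability at least $1-2P_e$. For a good realization, $\operatorname{rank}A=PL+x_c$.

Fix $j\in[1:c]$, and define
$$
Y_j=\{y:\ A(h_jy)\in A(\mathcal H_{j-1})\},\qquad \mathcal G_j=\mathcal H_j+\sum_{i=c+1}^Kh_iY_j .
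$$
Then $\dim Y_j=L-x_j+x_{j-1}$. We compare what all the servers reveal about $\mathcal G_j$ with what one colluding set reveals.

*All servers.* For a good realization, $\ker A\cap\mathcal G_j\subseteq\mathcal H_c\cap\mathcal G_j=\mathcal H_j$. Therefore
$$
\dim A(\mathcal G_j)=x_j+P(L-x_j+x_{j-1}). \tag{10}
$$

*One colluding set.* For $\mathcal T\in\mathcal C$ and $i>c$, consider the maps
$$
\Phi_0:y\mapsto A_{\mathcal T}(h_jy),\qquad \Phi_1:y\mapsto A_{\mathcal T}(h_iy),
$$
both taken modulo $A_{\mathcal T}(\mathcal H_{j-1})$. Put $\delta_{\mathcal T,j,i}=\delta(\Phi_0,\Phi_1)$. Since $Y_j\subseteq\ker\Phi_0$, adding $h_iY_j$ to $\mathcal H_j$ increases the dimension of the image under $A_{\mathcal T}$ by at most $\delta_{\mathcal T,j,i}$. Also $\dim A_{\mathcal T}(\mathcal H_j)\le x_j$. Hence
$$
\dim A_{\mathcal T}(\mathcal G_j)\le x_j+\sum_{i>c}\delta_{\mathcal T,j,i}. \tag{11}
$$

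The substitution $h_j\mapsto h_j+th_i$ preserves the joint distribution of the basis and $Q_{\mathcal T}$. It replaces $\Phi_0$ by $\Phi_0+t\Phi_1$ and leaves $\Phi_1$ unchanged. Averaging over $t$ and using Lemma 3 gives $\mathbb E\,\delta_{\mathcal T,j,i}\le L/q$. Thus
$$
\Delta_j:=\sum_{\mathcal T}\lambda_{\mathcal T}\sum_{i>c}\delta_{\mathcal T,j,i}\qquad\text{satisfies}\qquad \mathbb E\,\Delta_j\le sPL/q. \tag{12}
$$

*Combining the bounds.* Apply (9) with $W$ uniform on $\mathcal G_j$, so that entropies are dimensions. For a good realization, (10) and (11) give
$$
x_j+P(L-x_j+x_{j-1})\le sx_j+\Delta_j,\qquad\text{that is,}\qquad x_j\ge\rho\,(L+x_{j-1}-\Delta_j/P).
$$
Iterating from $x_0=0$, we obtain
$$
\operatorname{rank}A\ \ge\ (P+\sigma)L-\frac1P\sum_{j=1}^c\rho^{\,c-j+1}\Delta_j . \tag{13}
$$
The download is at least $\operatorname{rank}A$, and $\Delta_j\ge0$ for every realization. Taking expectations and using (12),
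$$
D\ge(1-2P_e)(P+\sigma)L-s\sigma L/q .
$$
Letting $P_e\to0$ completes the proof of Theorem 2. ∎

### 5.3 Message Length

Let $P=1$, with no collusion. Then $c=K-1$, $\rho=1/N$, and we may take every $\lambda_{\{n\}}=1$. In a zero-error linear scheme, every realization is good. The quantity $\Delta=\sum_j\Delta_j$ is a non-negative integer with mean at most $cNL/q$. By (13),
$$
\operatorname{rank}A\ge(1+\sigma)L-\Delta .
$$

Suppose that $L<N^c$. Then $\sigma L=L(1+N+\cdots+N^{c-1})/N^c$ is not an integer, because the sum in parentheses is coprime to $N$. So if $\Delta=0$, then $\operatorname{rank}A\ge(1+\sigma)L+N^{-c}$. Otherwise $\Delta\ge1$. In both cases,
$$
\operatorname{rank}A\ge(1+\sigma)L+N^{-c}-2\Delta .
$$
For $q\ge2KN^{2K}$ we have $2\,\mathbb E\Delta<N^{-c}$. Hence $D>(1+\sigma)L$, which completes the proof of Theorem 4. ∎

### 5.4 Several Functions: Arbitrary Schemes

We use the Zhang–Yeung inequality [15]. For any discrete random variables $E,E',Y,Z$,
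$$
2I(E;E')\le I(Y;Z)+I(Y;E,E')+3I(E;E'\mid Y)+I(E;E'\mid Z).
$$
Substituting $I(E;E')=I(E;E'\mid Y)+I(E;Y)+I(E';Y)-I(E,E';Y)$ gives
$$
2I(E;Y)+2I(E';Y)\le I(Y;Z)+3I(E,E';Y)+I(E;E'\mid Y)+I(E;E'\mid Z). \tag{14}
$$
By averaging, (14) also holds with a common conditioning.

Under the hypotheses of Theorem 3, we have $2c\le P$. Let $X_0$ be the first $K-2c$ datasets, $X$ the next $c$, and $Y$ the last $c$. Put $Z=X+Y$. Each of $(X_0,X)$, $(X_0,Y)$ and $(X_0,Z)$ is a demand, and some demand contains $(X,Y)$.

Let $A=(A_1,\ldots,A_N)$ be the answers for the demand $(X_0,X)$, and put $x=D-PL$. **All entropies below are conditioned on $X_0$ and the queries, and $o(L)$ terms are omitted.** We have the following bounds.

* $H(A_n\mid Y)\le x$ and $H(A_n\mid Z)\le x$. This follows from (7), and from (8) for the demands $(X_0,Y)$ and $(X_0,Z)$.
* $\sum_nH(A_n)\ge2cL$. This follows from (7), and from correctness for a demand containing $(X,Y)$. Number the servers so that $H(A_1)+H(A_2)\ge4cL/N$.
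* $H(A)\le H(X)+H(A\mid X)\le cL+x$, by (8).
* $H(A\mid Y)\ge cL$ and $H(A\mid Z)\ge cL$, because $X$ is decodable and is independent of each of $Y$ and $Z$.

Take $E=A_1$ and $E'=(A_2,\ldots,A_N)$. Then $I(Y;Z)=0$, and the bounds above give
$$
I(E;Y)+I(E';Y)\ge\frac{4cL}N-2x,\qquad I(E,E';Y)\le x,\qquad I(E;E'\mid Y),\ I(E;E'\mid Z)\le Nx-cL .
$$
Now (14) yields $8cL/N-4x\le3x+2Nx-2cL$, that is,
$$
x\ge\frac{cL}{N}\cdot\frac{2N+8}{2N+7}.
$$
Since the rate is $PL/(PL+x)$, Theorem 3 follows. ∎

## 6 Proof of Privacy

It remains to show that (I) implies privacy. Fix a colluding set $\mathcal T$. Let $\mathbf G_S$ be the $L\times r$ matrix whose columns are the standard-basis values of all the blocks $G$ sent to $\mathcal T$, listed in a fixed order. The number $r$ and the division of the columns into blocks do not depend on $S$. The queries to $\mathcal T$ consist exactly of $\Pi\mathbf G_S$.

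The matrix $\mathbf G_S$ is obtained from the corresponding matrix in the user's basis by right multiplication with an invertible block-diagonal matrix. By (I), it therefore has rank $r$.

Invertible $L\times L$ matrices act transitively on the $L\times r$ matrices of rank $r$. Hence $\Pi\mathbf G_S$ is uniform on that set, whatever the demand. Each server computes its answer by a rule that does not involve $S$, since the matrices $\Lambda_n$ are fixed. So the joint distribution of $(Q_{\mathcal T},A_{\mathcal T},W)$ does not depend on $S$ either. ∎

## 7 Conclusion

For one linear function, private computation has the same capacity as private retrieval under every collusion pattern. For $P$ functions, the rate $P/(P+\rho+\cdots+\rho^{K-P})$ is achievable over every field, and it is the limit of the linear capacity for the full list as the field grows.

We have not determined the unrestricted capacity for $P\ge2$. Theorem 3 separates it from the retrieval capacity when $P\ge2K/3$, but does not meet the achievable rate. The smallest open case is $(N,K,P)=(2,3,2)$, where the capacity lies between $3/4$ and $11/14$.
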